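# Exponential multistability of dilute ferronematics in a channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ferronematic free energy of Dalby, Farrell, Majumdar and Xia on a channel $[-D,D]$, in the dilute regime where the weight $\xi$ of the magnetic energy is small and the coupling $c$ is comparable to $\xi$. For $c/\xi$ above an explicit threshold, we (i) show that magnetic domain walls in a twisted nematic host lock at a discrete set of distances; (ii) prove that every sequence of distances from a finite alphabet that fits in the channel is realised by a local minimiser of the full energy; and (iii) deduce that the number of stable states grows exponentially with $D$, and prove an upper bound of the same order. We also (iv) show that the uncoupled system has only $O(D^2)$ critical points.

## 1. Introduction

Ferronematics are suspensions of magnetic nanoparticles in a nematic liquid crystal. Brochard and de Gennes [2] proposed them as a way of making a nematic respond strongly to magnetic fields, and stable suspensions with a spontaneous magnetisation were reported in [15]. Much of their appeal lies in multistability: a cell with several stable states can store information without an applied field. One therefore wants to know how many stable states a cell has, and how far their structure can be prescribed.

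Building on [1], Dalby, Farrell, Majumdar and Xia [8] studied these questions in a channel, with a nematic tensor $\mathbf Q$ and a magnetisation $\mathbf M$. Their energy has two elastic constants $l_1,l_2\propto D^{-2}$, a weight $\xi$ for the magnetic energy and a coupling parameter $c$. They prove uniqueness for narrow channels, analyse order reconstruction solutions, and compute several stable states for wide channels. They point to control of the number and location of domain walls as a benefit of the coupling, and largely leave this for future work. Dalby and Majumdar [9] computed solution landscapes for the same model, and estimated that $\xi$ and $c$ are small and comparable in real suspensions. The rigorous theory has since concentrated on two-dimensional domains in this regime [4, 5, 11]. It describes minimisers and limits of critical points, but it does not count stable states.

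In this work, we determine the order of growth of the number of stable states in a dilute channel. Set $\nu=l_1/l_2$ and $\beta=c/\xi$, and suppose that

$$\beta>\beta_0(\nu):=\frac{1}{\sqrt6\,\nu}\max\Big\{1,\ \frac{9}{16}(\nu-1)_+^2\Big\}.\tag{1.1}$$

For $l_1=l_2$, this reads $c/\xi>1/\sqrt6$. For each fixed and sufficiently small $\xi$, we prove that the number $\mathcal N$ of well separated local minimisers satisfies

$$\log\mathcal N\asymp D\qquad\text{as }D\to\infty$$

(Theorem 4.4). For $c=0$ there are at most $O(D^2)$ critical points (Theorem 2.2). Thus the coupling turns a homogeneous channel, with no defects or patterned surfaces, into a system that stores a number of bits proportional to its width. The lower bound follows from a description of the states (Theorem 4.1). The director forms a helix, $\mathbf M$ is alternately parallel and antiparallel to it, and the widths of the magnetic domains can be chosen independently from a list of admissible values.

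The mechanism is as follows. In a frame that rotates with the director, the magnetisation sees a double-well potential and a chiral term. The chiral term makes the tails of a wall oscillate, so neighbouring walls attract or repel according to their distance. The locking of kinks by oscillatory tails was identified formally by Coullet, Elphick and Repaux [7], and our equation (3.3) is of the type used for spatially forced patterns (see also [16]). The underlying saddle-focus dynamics goes back to Devaney [10]. Variational gluing without transversality was developed by Buffoni and Séré [3], and Kalies, Kwapisz, VandenBerg and VanderVorst [13, 14] constructed local minimisers with many transitions for scalar fourth-order equations. We take the rotating frame from [5].

These results do not apply directly to the channel. Its vacuum manifold is a circle, so the walls are not transitions between distinct vacua. The helix is not imposed: it is part of the unknown, it is only metastable, and it responds to every wall. Moreover, a locked train of walls could still slide into a bounding plate. We control the helix by a conserved current, uniformly in the number of walls, and we prove that the plates repel the train.

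The paper is organised as follows. Section 2 describes the model and gives the upper bounds. Section 3 treats walls in a fixed helix. Section 4 constructs and counts the stable states, and Section 5 contains some conclusions.

## 2. Model problem

Write $q=Q_{11}+iQ_{12}$ and $m=M_1+iM_2$. The energy of [8] is

$$F=\int_{-1}^1\Big\{\frac{l_1}{2}|q_y|^2+(|q|^2-1)^2+\frac{\xi l_2}{2}|m_y|^2+\frac\xi4(|m|^2-1)^2-c\operatorname{Re}(\bar qm^2)\Big\}\,dy .$$

Put $x=(y+1)/\sqrt{l_2}$ and $L=2/\sqrt{l_2}$, so that $L$ is proportional to $D$. Then $F=\sqrt{l_2}\,\mathcal F$, where

$$\mathcal F=\int_0^L\Big\{\frac\nu2|q'|^2+(|q|^2-1)^2+\xi\Big[\frac12|m'|^2+\frac14(|m|^2-1)^2-\beta\operatorname{Re}(\bar qm^2)\Big]\Big\}\,dx.\tag{2.1}$$

The admissible space $\mathcal A$ consists of the pairs $(q,m)\in W^{1,2}((0,L);\mathbb C^2)$ that satisfy the boundary conditions of [8],

$$q(0)=m(0)=1,\qquad q(L)=m(L)=-1 .$$

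The Euler–Lagrange equations are

$$\nu q''=4(|q|^2-1)q-\xi\beta m^2,\qquad m''=(|m|^2-1)m-2\beta q\bar m.\tag{2.2}$$

A *stable state* is a local minimiser of $\mathcal F$ in $\mathcal A$ for the $L^\infty$ norm. It is then a $W^{1,2}$-local minimiser and a classical solution of (2.2). We denote by $\mathcal N_\varrho(L)$ the largest number of stable states whose mutual $L^\infty$ distances are at least $\varrho$. We write $a\wedge b=\operatorname{Im}(\bar ab)$.

### 2.1. Maximum principle and upper bounds

**Theorem 2.1.** (Exponential upper bound) *There is $C=C(\nu,\beta)$ such that $\mathcal N_\varrho(L)\le\varrho^{-4}e^{CL}$ whenever $0<\xi,\varrho\le1\le L$.*

*Proof.* For a solution of (2.2), let $A=\max|q|$ and $B=\max|m|$. Evaluating $(|m|^2)''$ and $(|q|^2)''$ at interior maxima gives

$$B^2\le1+2\beta A,\qquad 4A(A^2-1)\le\xi\beta B^2 .$$

These inequalities are trivial if the corresponding maximum is attained at an end point. Hence $(q,m)$ is bounded by $C$, and so are its first two derivatives. By Gronwall's inequality, two solutions at distance at least $\varrho$ have initial slopes at distance at least $\varrho e^{-CL}$. These slopes lie in a fixed ball of $\mathbb R^4$. ∎

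**Theorem 2.2.** (The uncoupled system) *If $c=0$, then $\mathcal F$ has at most $C(\nu)(1+L)^2$ critical points in $\mathcal A$.*

*Proof.* After rescaling, both equations in (2.2) become $m''=(|m|^2-1)m$, with end values $1$ and $-1$. It suffices to show that this problem has $O(1+L)$ solutions. Every solution has $|m|\le1$, and $m\wedge m'$ is constant. If this constant vanishes, then $m$ is real and monotone, and there is one such solution.

Otherwise $n=|m|^2$ is positive. It is less than $1$ in the interior, because $n''>0$ wherever $n=1$. Since $n$ solves an autonomous reversible second-order equation, it has exactly one critical point, at $L/2$. Put $a=n(L/2)$ and $v=|m'(L/2)|^2$. The first integrals give

$$n'^2=\Pi(n):=2(n-a)\big(n^2-(2-a)n+2v\big).$$

Hence the length and the total variation $\Delta$ of $\arg m$ satisfy

$$L=2\int_a^1\frac{dn}{\sqrt{\Pi(n)}},\qquad \Delta=2\sqrt{av}\int_a^1\frac{dn}{n\sqrt{\Pi(n)}}.\tag{2.3}$$

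Each pair $(a,v)$ corresponds to at most two solutions. On the range of $v$ for which the last factor of $\Pi$ is positive on $[a,1]$, the first integral in (2.3) decreases strictly from $\infty$ to $0$. For fixed $L$, both $v$ and $\Delta$ are therefore analytic functions of $a\in(0,1)$. They are positive and tend to $0$ as $a\to1$. Thus (2.3) has only isolated solutions $(a,v)$ for given $(L,\Delta)$.

By [6], the finite volumes of the fibres of a semialgebraic family are polynomials in globally subanalytic functions of the parameters and their logarithms. So (2.3) is definable in the structure $\mathbb R_{\rm an,exp}$, which is o-minimal [12]. In such a structure, the fibres of a definable family have boundedly many connected components. Hence the number of solutions $(a,v)$ is bounded independently of $(L,\Delta)$.

Finally, $\Delta$ is an odd multiple of $\pi$. By Sturm comparison, the zeros of $\operatorname{Re}m$ are at least $\pi$ apart, so $\Delta\le L+\pi$. ∎

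### 2.2. The rotating frame

If $q$ does not vanish, write

$$q=\rho e^{2i\varphi},\qquad \varphi(0)=0,\qquad k=\varphi',\qquad m=e^{i\varphi}u,\qquad u=u_1+iu_2 .$$

The director is $\mathbf n=(\cos\varphi,\sin\varphi)$, and $u_1=\mathbf M\cdot\mathbf n$. The energy becomes

$$\mathcal F=\int_0^L\Big\{\frac\nu2\rho'^2+2\nu\rho^2k^2+(\rho^2-1)^2+\xi\,g(\rho,k,u,u')\Big\}\,dx,\tag{2.4}$$

where

$$g(\rho,k,u,u')=\tfrac12|u'+iku|^2+\tfrac14(|u|^2-1)^2-\beta\rho\operatorname{Re}u^2 .$$

By a *magnetic domain wall* we mean a layer across which $\mathbf M\cdot\mathbf n$ changes sign. In contrast with the order reconstruction solutions of [8], $\mathbf M$ need not vanish in such a layer.

## 3. Domain walls in a twisted host

We assume (1.1) from now on. For $0<\kappa\le\kappa_E:=(3\nu)^{-1/2}$, put

$$\rho_0=\sqrt{1-\nu\kappa^2},\qquad\gamma=2\beta\rho_0,\qquad s=\sqrt{1+\gamma-\kappa^2},\qquad\Lambda=\sqrt{8(1-3\nu\kappa^2)/\nu}.$$

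The helix $\rho_0e^{2i\kappa x}$ solves the first equation in (2.2) for $\xi=0$, and $\kappa_E$ is its Eckhaus stability limit. Condition (1.1) says precisely that

$$\gamma>2\kappa^2,\qquad 1-3\kappa^2<2\kappa\sqrt{2\gamma}\tag{3.1}$$

hold at $\kappa=\kappa_E$. They therefore hold on some interval $[\kappa_1,\kappa_E]$. We take $\kappa$ in this interval. Until $\kappa$ is fixed in Lemma 3.2, constants are uniform in $\kappa$.

In this helix, $g(\rho_0,\kappa,v,v')=\ell(v,v')+\kappa(v_1v_2)'+(1-s^4)/4$, where

$$\ell=\tfrac12|v'|^2-2\kappa v_2v_1'+W(v),\qquad W(v)=\tfrac14(|v|^2-s^2)^2+\gamma v_2^2.\tag{3.2}$$

Let $E(v;I)=\int_I\ell$. This functional is even in $v$. Its Euler–Lagrange equation and first integral are

$$v''+2i\kappa v'=(|v|^2-s^2)v+2i\gamma v_2,\qquad h(v,v')=\tfrac12|v'|^2-W(v).\tag{3.3}$$

In the variables $Y=(v,v'+i\kappa v)$, we write the equation as $Y'=\mathcal X(Y)$. It has equilibria $\pm Y_0$, where $Y_0=(s,i\kappa s)$. Their characteristic equation is

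$$(\lambda^2-2s^2)(\lambda^2-2\gamma)+4\kappa^2\lambda^2=0 .$$

The roots are $\pm\mu\pm i\omega$, with

$$\mu^2=\tfrac12(s+\sqrt\gamma)^2-\kappa^2,\qquad\omega^2=\kappa^2-\tfrac12(s-\sqrt\gamma)^2 .$$

By (3.1), we may take $\mu,\omega>0$. Thus $\pm Y_0$ are saddle-foci.

### 3.1. Minimal walls

Let $\langle v\rangle=\min\{|v-s|,|v+s|\}$. Since $\gamma>2\kappa^2$, we have $\ell\ge C^{-1}(|v'|^2+W)$. Consequently,

$$\min\{\langle v(t)\rangle,1\}^2\le C\,E(v;I)\quad\text{for every unit interval }I\ni t.\tag{3.4}$$

Conversely, a point $P$ with $\langle P\rangle\le1$ can be joined to the nearest well by linear interpolation over a unit interval, with energy at most $C\langle P\rangle^2$.

A *transition* is a finite-energy path with $v(\pm\infty)=\pm s$. Let $\tau>0$ be the infimum of $E(\cdot\,;\mathbb R)$ over transitions. A path that comes within $\delta\le1$ of both wells has energy at least $\tau-C\delta^2$. We fix $\delta_0<1/2$ so that these interpolation errors are at most $\tau/8$ for $\delta\le\delta_0$. Let $\mathcal W$ be the set of minimising transitions, centred by the condition $E(w;(-\infty,0))=\tau/2$.

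**Lemma 3.1.** (Minimal walls)

1. *If transitions $v_n$ satisfy $E(v_n;\mathbb R)\to\tau$ and $E(v_n;(-\infty,0))\to\tau/2$, then a subsequence converges uniformly on $\mathbb R$ to an element of $\mathcal W$.*
2. *Every $w\in\mathcal W$ solves (3.3) with $h=0$, and $|w(t)-s\operatorname{sgn}t|+|w'(t)|\le Ce^{-|t|/C}$.*
3. *The set $\mathcal W$ is finite. Its elements are injective, avoid $\pm s$, have nonvanishing derivative, and have pairwise disjoint images.*

*Proof.* (1) A subsequence converges weakly and locally uniformly to a path $v$ with energy at most $\tau/2$ on each half-line. By (3.4), $v$ tends to a well at each end. If $v(+\infty)=-s$, then $E(v_n;(0,\infty))\ge\tau-o(1)$, which is false. The other end is treated in the same way, so $v\in\mathcal W$. No energy is lost in the limit, so the tails of $v_n$ carry uniformly small energy. Uniform convergence follows from (3.4).

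(2) The first assertion is standard. For $t\ge0$, let $e(t)=E(w;(t,\infty))$. The point $w(t)$ is not within $\delta_0$ of $-s$, since minimality would then give $E(w;(-\infty,t))\le\tau/8$. If it is within $\delta_0$ of $s$, minimality gives $e(t)\le CW(w(t))$. In the remaining case, this inequality holds because $W(w(t))\ge1/C$. Hence $e\le-Ce'$. The decay now follows from (3.4) and $h=0$. Negative $t$ is similar.

(3) If $w(t)=\pm s$ or $w'(t)=0$, then $h=0$ forces $w$ to be constant. Suppose that $w(t)=\tilde w(\tilde t)$. Exchanging the parts of the two paths after this point gives two transitions of total energy $2\tau$. Both are minimal, hence smooth, so $w'(t)=\tilde w'(\tilde t)$. It follows that $w=\tilde w$ and $t=\tilde t$.

The unstable manifold of $-Y_0$ is an analytic surface. Choose an analytic circle $\mathbb T$ in it that meets each nonconstant orbit once, transversally, and let $v_\theta$, $\theta\in\mathbb T$, be the corresponding solutions. By (1) and (2), $\mathcal W$ is identified with a compact subset $S\subset\mathbb T$.

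Suppose that $\theta_0$ is an accumulation point of $S$, and fix a large $t$. The condition that the orbit of $v_\theta$ lies on the local stable manifold of $Y_0$ at time $t$ is analytic in $\theta$. By (2), it holds for all $\theta\in S$ near $\theta_0$. It therefore holds on an arc around $\theta_0$. On this arc, the $v_\theta$ form a $C^1$ family of critical transitions, so their energy is constant and the arc lies in $S$. Thus the set of accumulation points of $S$ is both open and closed.

If $S$ were infinite, we would have $S=\mathbb T$. Then $(\theta,t)\mapsto v_\theta(t)$ would be a continuous injection of a cylinder into $\mathbb C$. By invariance of domain, its image would be open. By (1) and (2), the union of this image with $\{\pm s\}$ would be compact. A nonempty bounded open subset of $\mathbb C$ cannot have a finite boundary, so $S$ is finite. ∎

The following function measures the response of the magnetic energy to an increase of $\rho$ at fixed nematic current:

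$$\chi(v,v')=\Big(\beta+\frac{2\kappa^2}{\rho_0}\Big)(s^2-|v|^2)+2\beta v_2^2-\frac{2\kappa}{\rho_0}\,v\wedge v'.\tag{3.5}$$

**Lemma 3.2.** (Choice of the helix) *There is $\kappa\in[\kappa_1,\kappa_E)$ such that $0<\Lambda\le\mu/4$ and*

$$\int_{\mathbb R}e^{\pm\Lambda t}\chi(w,w')\,dt>0\qquad\text{for all }w\in\mathcal W.$$

*Proof.* The path $\bar w$ is a transition with energy $\tau-2\kappa\int w\wedge w'$. Hence $\int w\wedge w'\le0$. Testing (3.3) with $w$ gives

$$s^2\int(s^2-|w|^2)=\int\Big\{|w'|^2+2\kappa\,w\wedge w'+(|w|^2-s^2)^2+2\gamma w_2^2\Big\}\ge2\tau .$$

Thus $\int\chi(w,w')\ge2\beta\tau/s^2\ge1/C$. The decay in Lemma 3.1(2) is uniform in $\kappa$, while $\Lambda\to0$ as $\kappa\uparrow\kappa_E$. ∎

We fix this $\kappa$ and one wall $w\in\mathcal W$, and put $\mu'=3\mu/4$.

**Lemma 3.3.** (Half-walls) *For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $|v(0)-w(0)|\le\delta$, $|v(T)-s|\le\delta$ and $E(v;[0,T])\le\tau/2+\delta$, then $|v-w|\le\varepsilon$ on $[0,T]$. The analogous statement holds for the left half of $w$.*

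*Proof.* Extend $v$ to $t<0$ by $w(t)+(1+t)_+(v(0)-w(0))$, and to $t>T$ by interpolation to $s$. As $\delta\to0$, Lemma 3.1(1) applies. Any limit passes through $w(0)$, so it equals $w$ by Lemma 3.1(3). ∎

### 3.2. Interaction of two walls

**Lemma 3.4.** (Decay near a well) *There are $\eta_0,C>0$ with the following property. Suppose that $|Y-Y_0|\le\eta_0$ and $|Y'-\mathcal X(Y)|\le\phi$ on $[a,b]$, where $|\phi'|\le\mu'\phi$. Then*

$$|Y(x)-Y_0|\le C\big(\phi(x)+e^{-\mu'(x-a)}+e^{-\mu'(b-x)}\big).$$

*Proof.* Integrate the stable components from $a$ and the unstable components from $b$. This gives

$$|Y(x)-Y_0|\le C\big(e^{-\mu(x-a)}+e^{-\mu(b-x)}\big)+C\int_a^be^{-\mu|x-t|}\big(\eta_0|Y(t)-Y_0|+\phi(t)\big)\,dt .$$

The weight $\varpi$ in brackets in the statement satisfies $\varpi(t)\le e^{\mu'|x-t|}\varpi(x)$. Divide by $\varpi(x)$, take the supremum, and absorb the term containing $\eta_0$. ∎

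In particular, $\langle w(t)\rangle+|w'(t)|\le Ce^{-\mu'|t|}$.

**Lemma 3.5.** (Oscillating interaction) *There are $A>0$ and $T_*\in\mathbb R$ with the following property. Let $v$ minimise $E(\cdot\,;[0,T])$ subject to*

$$v(0)=P,\qquad v(T)=-P',\qquad|v(T/2)-s|\le\delta_0 .$$

*As $T\to\infty$ and $P,P'\to w(0)$, we have*

$$\|v-w\|_{C^1([0,T/2])}+\|v+w(\cdot-T)\|_{C^1([T/2,T])}\to0,$$

*the path $v$ solves (3.3), and*

$$e^{\mu T}h(v,v')=-A\sin\omega(T-T_*)+o(1).\tag{3.6}$$

*Proof.* Gluing $w$ to $-w(\cdot-T)$ shows that $E(v;[0,T])\le\tau+o(1)$. Hence $\langle v(t_*)\rangle=o(1)$ for some $t_*\in[T/4,T/2]$. If $v(t_*)$ were near $-s$, the intervals $[t_*,T/2]$ and $[T/2,T]$ would carry energies at least $7\tau/8-o(1)$ and $3\tau/8-o(1)$. For the second bound, complete $-v$ to a transition using the right half of $w$. The sum is too large, so $v(t_*)\to s$.

By the same completion argument, each of $[0,t_*]$ and $[t_*,T]$ carries energy at least $\tau/2-o(1)$. Each therefore carries $\tau/2+o(1)$, and Lemma 3.3 gives uniform convergence. The constraint at $T/2$ is then inactive. So $v$ solves (3.3), and the convergence holds in $C^1$.

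Put $\lambda=\mu+i\omega$. Choose real-linear coordinates $z=(z_1,z_2)\in\mathbb C^2$ for $Y-Y_0$ in which

$$z_1'=-\lambda z_1+N_1(z),\qquad z_2'=\lambda z_2+N_2(z),$$

with $|N_i(z)|\le C|z|^2$ on bounded sets. The quadratic part of $h$ is nonzero and invariant under the linear flow. Since $\mu\omega\ne0$, it has the form $\operatorname{Re}(a_0z_1z_2)$ with $a_0\ne0$.

Lemma 3.4 gives $|z(t)|\le C(e^{-\mu't}+e^{-\mu'(T-t)})$ on $[0,T]$. Since $2\mu'>\mu$, dominated convergence yields

$$e^{\lambda T/2}z_1(T/2)=z_1(0)+\int_0^{T/2}e^{\lambda t}N_1(z(t))\,dt\longrightarrow a_1:=\lim_{t\to\infty}e^{\lambda t}z_1^w(t),$$

where $z^w$ denotes the coordinates of $w$.

We claim that $a_1\ne0$. Otherwise, both components of $z^w$ can be integrated from $+\infty$. The function $M(t)=\sup_{t'\ge t}e^{\mu't'}|z^w(t')|$ then satisfies $M(t)\le Ce^{-\mu't}M(t)^2$. It vanishes for large $t$, so $w$ is constant, which is false.

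Similarly, $e^{\lambda T/2}z_2(T/2)\to a_2\ne0$. Evaluating $h$ at $T/2$ gives

$$h=\operatorname{Re}(a_0a_1a_2e^{-\lambda T})+o(e^{-\mu T}),$$

which is (3.6). ∎

## 4. Stable polydomain solutions

We now return to the full energy. The admissible distances between walls are $T_n=T_*+2\pi n/\omega$.

**Theorem 4.1.** (Stable states with a prescribed wall pattern) *Assume (1.1), and let $\eta>0$. For all sufficiently large integers $n_0$ and all $n_1\ge n_0$, there are $\xi_0,R_*>0$ with the following property. Let $0<\xi\le\xi_0$, $L\ge\xi^{-2}$ and $N\ge1$. Let*

$$d_1,\dots,d_{N-1}\in\{T_{n_0},\dots,T_{n_1}\}$$

*be any sequence with $\sum_j(d_j+\eta)\le L-\xi^{-1}$. Then there are a stable state with $q$ nowhere zero, points $R_*<x_1<\dots<x_N<L-R_*$, and alternating signs $\sigma_j$, such that*

$$|x_{j+1}-x_j-d_j|<\eta\qquad(1\le j\le N-1)$$

*and*

$$|\rho(x)-\rho_0|+|k(x)-\kappa|+|u(x)-\sigma_jw(x-x_j)|\le\eta\qquad\text{on }[R_*,L-R_*].$$

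*In the last inequality, $x_j$ is a point of $\{x_1,\dots,x_N\}$ nearest to $x$.*

Note that $\xi_0$ is independent of $L$, of $N$ and of the pattern. We minimise $\mathcal F$ under finitely many constraints that encode the pattern, and show that none of them is active.

Below, $C_0$ denotes constants that depend only on $\nu$ and $\beta$. Constants $C$, including those in $O(\cdot)$, may also depend on the choices made before $\xi$. No constant depends on $\xi$, $L$, $N$ or the pattern. We may assume that $\eta\le\min\{1,\pi/(2\omega)\}$, and we put $T_-=T_{n_0}-1$ and $T_+=T_{n_1}+1$.

### 4.1. The constrained problem

Define

$$V_J(\rho)=(\rho^2-1)^2-\frac{J^2}{8\nu\rho^2},\qquad J_0=4\nu\rho_0^2\kappa,\qquad V=V_{J_0}.$$

Then $V'(\rho_0)=0$, $V''(\rho_0)=\nu\Lambda^2>0$, and $V''$ is increasing. Fix $\rho_-\in(0,\rho_0)$ with $V''(\rho_-)>0$.

Let $\bar\rho$ be the solution of $\nu\bar\rho''=V'(\bar\rho)$ on $[0,\infty)$ that decreases from $1$ to $\rho_0$, and let $\bar k=\kappa\rho_0^2/\bar\rho^2$. Its first integral shows that, for some $a>0$,

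$$-\bar\rho'(x)=ae^{-\Lambda x}+O(e^{-2\Lambda x}).\tag{4.1}$$

We also set

$$r(x)=\xi+e^{-\Lambda x}+e^{-\Lambda(L-x)},\qquad X=\frac{3}{4\Lambda}\log\frac1\xi,$$

and fix $K\ge\max\{\sqrt{1+4\beta},\ \sup|w|+1\}$.

When comparing magnetisations with the same $q$ and the same end values, we may replace $g$ by

$$\hat g=g(\rho,k,v,v')-g(\rho,k,s,0)-\kappa(v_1v_2)'.$$

This density is even in $v$ and vanishes on the constants $\pm s$. For bounded $\rho$, $k$ and $v$,

$$|\hat g-\ell|\le C_0(|\rho-\rho_0|+|k-\kappa|)(1+|v'|).\tag{4.2}$$

Both $\hat g$ and $\ell$ are invariant under the reflection $(\rho,k,u)(x)\mapsto(\rho,k,\bar u)(L-x)$.

For $|P|=1$, let $B_\pm(P)$ be the infimum of $\int_0^\infty\hat g(\bar\rho,\bar k,v,v')$ over paths with $v(0)=P$, $|v|\le K$, and $v=\pm s$ for large $x$. These numbers are finite by (4.2). We call a sign $\sigma$ *preferred for $P$* if $B_\sigma(P)\le B_{-\sigma}(P)$. In that case, $-\sigma$ is preferred for $-P$.

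Let $\sigma_0$ be preferred for $1$, and put $\sigma_j=(-1)^j\sigma_0$. The boundary conditions require $\Theta:=\varphi(L)\in\pi/2+\pi\mathbb Z$ and $u(L)=-e^{-i\Theta}$. Adding $\pi$ to $\Theta$ reverses $u(L)$. We can therefore fix $\Theta$ with $|\Theta-\kappa L|\le2\pi$ such that $\sigma_N$ is preferred for $\overline{u(L)}$.

Let $\Sigma$ be a closed segment centred at $w(0)$ and orthogonal to $w'(0)$, of length $|\Sigma|\le1$. By Lemma 3.1(3), we can take it so short that it avoids $\pm s$ and meets the minimal walls only at $w(0)$. By Lemma 3.1(1), there is then $\delta_1=\delta_1(\Sigma)>0$ such that

$$E(v;\mathbb R)\ge\tau+\delta_1\quad\text{for every transition through an end point of }\Sigma.\tag{4.3}$$

Let $\mathcal C$ be the set of $(q,m)\in\mathcal A$ with $\rho_-\le\rho\le2$ and $\varphi(L)=\Theta$, for which there are points $0=x_0<x_1<\dots<x_{N+1}=L$ satisfying the following conditions. Here $y_j=(x_j+x_{j+1})/2$.

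- **(C1)** $x_1\ge X$, $\ L-x_N\ge X$, and $|x_{j+1}-x_j-d_j|\le\eta$ for $1\le j\le N-1$.
- **(C2)** $u(x_j)\in\sigma_j\Sigma$ for $1\le j\le N$.
- **(C3)** $|u(y_j)-\sigma_js|\le\delta_0$ for $0\le j\le N$.

For small $\xi$, the set $\mathcal C$ is nonempty and closed in $\mathcal A$ under uniform convergence. The direct method gives a minimiser of $\mathcal F$ in $\mathcal C$. We fix such a minimiser and its points $x_j$, and call $[x_j,x_{j+1}]$ the $j$th *gap*.

**Lemma 4.2.** (The helix persists) *For small $\xi$, we have $|u|\le K$ and $\rho_-<\rho<2$. Away from the points $x_j$ and $y_j$, we have $|u'|+|m'|+|m''|\le C_0$. With $b=m\wedge m'=u\wedge u'+k|u|^2$, the current*

$$J=4\nu\rho^2k+\xi b\tag{4.4}$$

*is constant on $[0,L]$, and $|J-J_0|\le C_0\xi$. Moreover,*

$$\nu\rho''=V_J'(\rho)-\xi\big(2kb/\rho+\beta\operatorname{Re}u^2\big)+O(\xi^2),\tag{4.5}$$

*and, with $\rho^a(x)=\bar\rho(x)+\bar\rho(L-x)-\rho_0$,*

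$$\|\rho-\rho^a\|_{C^1}+\|k-\kappa\rho_0^2/\rho^2\|_{L^\infty}\le C_0\xi.\tag{4.6}$$

*In particular, $|\rho-\rho_0|+|\rho'|+|k-\kappa|\le C_0r$.*

*Proof.* Truncating $|m|$ at $K$ preserves the constraints, and lowers the energy unless $|m|\le K$ already. Between consecutive constraint points, $m$ solves the second equation in (2.2). These points are at least one unit apart, so $m''$ and $m'$ are bounded. Variations of $k$ with mean zero, at fixed $\rho$ and $u$, are admissible and give (4.4).

To estimate $J$, we use the identity

$$2\nu\rho^2k^2+(\rho^2-1)^2-J_0k=V(\rho)+2\nu\rho^2\big(k-\kappa\rho_0^2/\rho^2\big)^2 .$$

On $[\rho_-,2]$, the right-hand side is at least $V(\rho_0)+C_0^{-1}\big((\rho-\rho_0)^2+(k-\kappa)^2\big)$.

Compare the minimiser with $(\rho^c,k^c,u)$, where $k^c=\Theta/L$, and $\rho^c=\rho_0$ except for linear interpolation to $1$ on the two unit end intervals. The integral of $J_0k$ is the same for both configurations. Since $|u'+iku|=|m'|$ is bounded, $g$ changes by at most

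$$C_0\big(|\rho-\rho^c|+|k-k^c|+|k-k^c|^2\big).$$

Hence $Z^2=\int_0^L\big((\rho-\rho_0)^2+(k-\kappa)^2\big)$ satisfies

$$Z^2\le C_0+C_0\xi\big(\sqrt L\,(Z+1)+Z^2\big).$$

As $L\ge\xi^{-2}$, this gives $Z\le C_0\xi\sqrt L$. Averaging (4.4) now yields $|J-J_0|\le C_0\xi$. The estimate for $k$ in (4.6) and the bound on $u'$ follow.

Variations of $\rho$ at fixed $k$ and $u$ compare $\nu\rho''$ with

$$4\nu\rho k^2+4\rho(\rho^2-1)-\xi\beta\operatorname{Re}u^2=V'(\rho)+O(\xi).$$

Near a point where $\rho=\rho_-$, upward variations give $\nu\rho''\le V'(\rho)+O(\xi)<0$. This is impossible at an interior minimum. Similarly, $V'(2)>0$ excludes $\rho=2$. So $\nu\rho''$ equals the expression above, and (4.4) gives (4.5).

Finally, $\rho^a$ satisfies $\nu(\rho^a)''=V'(\rho^a)$ and the boundary conditions up to errors $O(e^{-\Lambda L})$. Since $V''\ge V''(\rho_-)>0$, the maximum principle gives $|\rho-\rho^a|\le C_0\xi$. The equation then gives the same bound for the derivative. ∎

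### 4.2. Shape of the constrained minimiser

**Lemma 4.3.** (The minimiser is a train of walls) *Let $\varepsilon>0$ be small. There is $R_*=R_*(\varepsilon)$ such that the following statements hold if $|\Sigma|$ and $1/T_-$ are small in terms of $\varepsilon$, and $\xi$ is then sufficiently small. In (a) and (b), $x_j$ is a point of $\{x_1,\dots,x_N\}$ nearest to $x$.*

(a) *On $[R_*,L-R_*]$,*
$$|u(x)-\sigma_jw(x-x_j)|+|u'(x)-\sigma_jw'(x-x_j)|\le\varepsilon .$$

(b) *On $[0,L]$,*
$$\langle u(x)\rangle+|u'(x)|\le Cr(x)+C_0e^{-\mu'|x-x_j|}.$$

(c) *On the $j$th gap, for $1\le j\le N-1$ and $T=x_{j+1}-x_j$,*
$$|e^{\mu T}h(u,u')+A\sin\omega(T-T_*)|\le\varepsilon .$$

*Proof.* **Interior gaps.** These have length in $[T_-,T_+]$, and $r=O(\xi^{3/4})$ on them. On each of them, $u$ minimises $\int\hat g$ subject to its end values and (C3).

Consider any sequence of such gaps with $\xi\to0$. By Lemma 4.2, a subsequence of $\sigma_ju(x_j+\cdot)$ converges, together with its derivative, uniformly on each half of the gap. By (4.2), the limit is a minimiser of the problem in Lemma 3.5, with $P,P'\in\Sigma$. That lemma gives (a) on these gaps, and (c).

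**End gaps.** By reflection, it suffices to treat $[0,x_1]$. To simplify the notation, suppose that $\sigma_0=1$. This gap may be arbitrarily long, so we argue on cells of bounded length. In this part of the proof, $o(1)$ denotes an error that is arbitrarily small if a length $R$ is large and $\xi$ is then small.

On subintervals of $[R,x_1]$ of length at most $6R$, we have $\int\hat g=E+o(1)$ for bounded paths with bounded derivative, by (4.2). On each such interval, $E(u)\le C_0$. To see this, split the interval at $y_0$ if necessary, and compare $u$ with a path equal to $s$ except within unit distance of the ends.

Thus every interval of length $R$ in $[R,x_1]$ contains a point at which $\langle u\rangle=o(1)$. Choose such points $t_1<\dots<t_n$, at distance at least $1$ from $y_0$, that divide $[0,x_1]$ into cells of length between $R$ and $6R$. Define signs $e_i$ by $e_iu(t_i)=s+o(1)$.

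We claim that all $e_i=1$. Call a cell $[t_i,t_{i+1}]$ *bad* if $e_i\ne e_{i+1}$, or if it contains $y_0$ and $e_i=e_{i+1}=-1$. If the claim fails, there is at least one bad cell. Define a competitor with values $e_iu(t_i)$ at the points $t_i$, as follows.

- On a cell $[t_i,t_{i+1}]$ that is not bad, use $e_iu$. The energy is unchanged.
- On a bad cell, use $s$, with linear interpolation at the ends. Since $u$ comes within $\delta_0$ of both wells, this saves at least $7\tau/8-o(1)$.
- On $[0,t_1]$, keep $u$ if $e_1=1$. Otherwise, use a nearly optimal path for $B_+(1)$. By (4.6), the old energy is at least $B_-(1)-o(1)$ and the new energy is at most $B_+(1)+o(1)$. Since the positive sign is preferred, the loss is at most $o(1)$.
- On $[t_n,x_1]$, keep $u$ if $e_n=1$. Otherwise, use $-w(\cdot-x_1)$, corrected at the ends. The loss is at most $\tau/2+C_0|\Sigma|+o(1)$.

The competitor satisfies all the constraints. Each bad cell gives a saving, and a single saving exceeds the total loss at the two ends. This contradicts minimality and proves the claim.

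The same comparison paths now show that

$$E(u;[t_i,t_{i+1}])=o(1),\qquad E(u;[t_n,x_1])\le\tau/2+C_0|\Sigma|+o(1).$$

By (3.4) and Lemma 3.3, $u$ is as close as we wish to $-w(\cdot-x_1)$ on $[t_1,x_1]$. Between constraint points, $u'=e^{-i\varphi}m'-iku$ is uniformly Lipschitz up to an error $O(r)$. Interpolation therefore gives closeness of the derivatives. This proves (a), with $R_*=6R$.

**Proof of (b).** By (a), the constraints (C3) are inactive. Inside each gap, $Y=(u,e^{-i\varphi}m')$ therefore satisfies $|Y'-\mathcal X(Y)|\le C_0r$.

Also by (a), $Y$ is within $\eta_0$ of $\pm Y_0$, except within distance $R_*$ of the plates and within a fixed distance of the points $x_j$. Apply Lemma 3.4 on the remaining intervals, and use boundedness elsewhere. The terms coming from the plates are at most $Cr$, since $\Lambda\le\mu'$. ∎

### 4.3. Proof of Theorem 4.1

We make the choices in the following order. First take

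$$\varepsilon<\min\{\eta/2,\ \delta_0/2,\ A\sin\omega\eta,\ |w'(0)|/2\},$$

small enough for Step 4 below. Then choose $\Sigma$. Next take $n_0$ large enough for Lemma 4.3 and for Steps 1 and 4. Finally, given $n_1$, take $\xi$ small.

**Step 1: $\sigma_ju(x_j)$ is not an end point of $\Sigma$.** Suppose that it is. Let $I=[x_j-R_1,x_j+R_1]$, where $R_1$ is large in terms of $\delta_1$ and $T_->2R_1+2$. By Lemma 4.3, the values of $\sigma_ju$ at the two ends of $I$ are within $C_0e^{-\mu'R_1}+O(\xi^{3/4})$ of $-s$ and $s$. By (4.3),

$$E(u;I)\ge\tau+3\delta_1/4 .$$

Replace $u$ on $I$ by $\sigma_jw(\cdot-x_j)$, corrected at the ends. This preserves the constraints and has energy at most $\tau+\delta_1/4$. For small $\xi$, (4.2) contradicts minimality.

**Step 2: the force in each gap.** The constraints on $\rho$ and (C3) are inactive, so $(q,m)$ solves (2.2) inside each gap. Hence

$$\mathcal H=\frac\nu2|q'|^2-(|q|^2-1)^2+\xi\Big[\frac12|m'|^2-\frac14(|m|^2-1)^2+\beta\operatorname{Re}(\bar qm^2)\Big]$$

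has a constant value $\mathcal H_j$ on the $j$th gap. Stretching that gap affinely by an amount $t$ changes its energy by $-t\mathcal H_j+O(t^2)$. The stretching preserves $\Theta$, the range of $\rho$, (C2) and (C3).

One of the two end gaps has length at least $1/(2\xi)>X$. We call it the *long gap*, and denote its value of $\mathcal H$ by $\mathcal H_\infty$. Length can be exchanged between the long gap and any other gap. Therefore:

$$\begin{aligned}&\mathcal H_j\le\mathcal H_\infty\quad\text{if the $j$th gap has the least length allowed by (C1)},\\&\mathcal H_j\ge\mathcal H_\infty\quad\text{if it has the greatest length allowed by (C1)}.\end{aligned}\tag{4.7}$$

To compute these values, note that (4.4) gives $2\nu\rho^2k^2=J^2/(8\nu\rho^2)-\xi kb+O(\xi^2)$, and that $|m'|^2-2kb=|u'|^2-k^2|u|^2$. Thus

$$\mathcal H=\frac\nu2\rho'^2-V_J(\rho)+\xi\Big[h(u,u')-\frac{1-s^4}{4}-\frac{k^2-\kappa^2}{2}|u|^2+\beta(\rho-\rho_0)\operatorname{Re}u^2\Big]+O(\xi^2).$$

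By (4.6), $k^2-\kappa^2=-4\kappa^2(\rho-\rho_0)/\rho_0+O(\xi+r^2)$. Put

$$\Gamma=\Big(\beta+\frac{2\kappa^2}{\rho_0}\Big)s^2,\qquad\mathcal P=\frac\nu2\rho'^2-V_J(\rho)+V_J(\rho_0)+\xi\Gamma(\rho-\rho_0),$$

and let $\mathcal H_*=-V_J(\rho_0)-\xi(1-s^4)/4$. We obtain

$$\mathcal H=\mathcal H_*+\mathcal P+\xi h(u,u')+\xi\,O\big(\xi+r^2+r\langle u\rangle\big).\tag{4.8}$$

Since $V_J'(\rho_0)=O(\xi)$ and $r\ge\xi$, we have $\mathcal P=O(r^2)$. By (3.5), $2kb/\rho+\beta\operatorname{Re}u^2=\Gamma-\chi(u,u')+O(r)$. Hence (4.5) gives

$$\mathcal P'=\xi\rho'\big(\chi(u,u')+O(r)\big).\tag{4.9}$$

The function $\mathcal P$ is continuous across the points $x_j$, because $\rho$ is $C^1$ on $[0,L]$.

At the midpoint of the long gap, $r+\langle u\rangle+|u'|=O(\xi)$ by Lemma 4.3(b). Therefore

$$\mathcal H_\infty=\mathcal H_*+O(\xi^2).\tag{4.10}$$

**Step 3: neighbouring walls lock.** On an interior gap, $r=O(\xi^{3/4})$. By (4.8) and (4.10),

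$$\mathcal H_j-\mathcal H_\infty=\xi h(u,u')+O(\xi^{3/2}).$$

If $x_{j+1}-x_j=d_j\mp\eta$, then Lemma 4.3(c) gives

$$\pm h(u,u')\ge e^{-\mu T_+}(A\sin\omega\eta-\varepsilon)>0 .$$

For small $\xi$, both cases contradict (4.7). Hence $|x_{j+1}-x_j-d_j|<\eta$.

**Step 4: the plates repel the train.** Suppose that $x_1=X$. The last gap is then the long one. Put $x_*=2X/3$. Since $\mu'\ge3\Lambda$, Lemma 4.3(b) gives $r+\langle u\rangle+|u'|=O(\xi^{1/2})$ at $x_*$. By (4.8) and (4.10),

$$\mathcal H_0-\mathcal H_\infty=\mathcal P(x_*)+O(\xi^2).$$

At $2X$ we have $r=O(\xi)$, so $\mathcal P(2X)=O(\xi^2)$. Integrate (4.9) over $[x_*,2X]$, using (4.1) and (4.6). Extending the resulting integral to $L$ changes it by $O(\xi^{3/2})$. We find

$$\mathcal H_0-\mathcal H_\infty=a\xi\int_{x_*}^Le^{-\Lambda x}\chi(u,u')\,dx+O(\xi^2X).\tag{4.11}$$

Let $I_0>0$ be the smaller of the two integrals in Lemma 3.2, and let $R_2\le T_-/2$. Use Lemma 4.3(a) on the intervals $|x-x_j|\le R_2$. Elsewhere, use Lemma 4.3(b) and the bound $|\chi|\le C_0(\langle u\rangle+|u'|)$. Since $\int_{x_*}^Le^{-\Lambda x}r\,dx=O(\xi)$, this gives

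$$\int_{x_*}^Le^{-\Lambda x}\chi\,dx\ge\Big(I_0-C_0e^{-(\mu'-\Lambda)R_2}-C_0\varepsilon e^{\Lambda R_2}\Big)\sum_{j=1}^Ne^{-\Lambda x_j}-C\xi .$$

Choose $R_2$, and then $\varepsilon$, so that the bracket is at least $I_0/2$. These choices depend only on $\nu$ and $\beta$. As $e^{-\Lambda x_1}=\xi^{3/4}$, (4.11) yields

$$\mathcal H_0-\mathcal H_\infty\ge\tfrac12aI_0\,\xi^{7/4}-C\xi^2\log(1/\xi)>0 .$$

This contradicts (4.7), so $x_1>X$. The reflected argument uses the other sign in Lemma 3.2 and gives $L-x_N>X$.

**Step 5: local minimality.** The bounds on $\rho$ and all inequalities in (C1) and (C3) are now strict, and $\sigma_ju(x_j)$ lies in the relative interior of $\Sigma$. By Lemma 4.3(a), $\sigma_ju$ crosses $\Sigma$ transversally at $x_j$.

Let $(\tilde q,\tilde m)\in\mathcal A$ be sufficiently close to $(q,m)$ in $L^\infty$. Then $\tilde\varphi(L)=\Theta$, and $\tilde u$ is uniformly close to $u$. By the intermediate value theorem, $\sigma_j\tilde u$ meets $\Sigma$ at a point $\tilde x_j$ close to $x_j$. These points satisfy (C1)–(C3).

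Thus $\mathcal C$ contains an $L^\infty$ neighbourhood of $(q,m)$ in $\mathcal A$, and $(q,m)$ is a stable state. The estimates in the theorem follow from Lemmas 4.2 and 4.3, after enlarging $R_*$ if necessary. ∎

### 4.4. The number of stable states

**Theorem 4.4.** (Exponential multistability) *Let $\nu=l_1/l_2>0$ and $\beta=c/\xi>\beta_0(\nu)$. There are positive constants $\varrho,\xi_0,\alpha_1,\alpha_2$, depending only on $\nu$ and $\beta$, such that*

$$e^{\alpha_1L}\le\mathcal N_\varrho(L)\le e^{\alpha_2L}\qquad\text{for all }0<\xi\le\xi_0\text{ and }L\ge\xi^{-2}.$$

*Proof.* The upper bound is Theorem 2.1. For the lower bound, let $\delta=\langle w(0)\rangle>0$, and choose $R$ such that $\langle w(t)\rangle\le\delta/4$ for $|t|\ge R$. Apply Theorem 4.1 with $\eta=\min\{1,\delta/8\}$, choosing $n_0$ and $n_1$ so that

$$T_{n_0}>2R+1,\qquad T_{n_1}-T_{n_0}>2R+2 .$$

Take $N-1=\lfloor L/(2T_{n_1}+2)\rfloor$. Each of the $2^{N-1}$ sequences in $\{T_{n_0},T_{n_1}\}^{N-1}$ then gives a stable state.

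These states satisfy $\rho\ge\rho_-$ and $|m|\le K$. Hence there is $\varrho>0$ such that any two of them at distance less than $\varrho$ satisfy $\|u-\tilde u\|_{L^\infty}\le\delta/4$. In that case $\langle\tilde u(x_j)\rangle\ge5\delta/8$, so each $x_j$ is within $R$ of some $\tilde x_i$. The walls are more than $2R$ apart and both states have $N$ walls, so $i=j$. It follows that $|d_j-\tilde d_j|\le2R+2$ for all $j$, and the two sequences coincide. Thus $\mathcal N_\varrho(L)\ge2^{N-1}$. ∎

**Remark 4.5.** These states remain $L^\infty$-local minimisers in the three-dimensional channel of [8], where the other faces are free, for every length and height of the channel. Indeed, one may discard the derivatives parallel to the plates and apply local minimality on almost every line across the channel.

**Remark 4.6.** For $\nu\ge7/3$, the threshold (1.1) is exact for the locking mechanism. The quantity $3\kappa^2+2\kappa\sqrt{2\gamma}$ increases on $(0,\kappa_E]$. So if $\beta\le\beta_0(\nu)$, the characteristic roots at $\pm Y_0$ are real for every Eckhaus-stable helix. For smaller $\nu$, the threshold comes from the coercivity condition in (3.1), and we do not claim that it is optimal.

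## 5. Conclusions

In a dilute ferronematic channel satisfying (1.1), the logarithm of the number of well separated stable states is of the order of the channel width. Without coupling, the total number of critical points grows at most quadratically. The additional states are magnetic polydomains carried by a nematic helix. Their number of walls can be prescribed, and each distance between neighbouring walls can be chosen independently from a finite list. The walls are held in place by their own oscillating tails and by repulsion from the plates.

Several questions remain. We have not estimated $\xi_0$, and the locking force decays exponentially with the spacing, so the value given by the proof is very small. In particular, the case $\xi=1$ used in the computations of [8] is not covered. We prove local minimality, but not nondegeneracy of the second variation or a lower bound on the barriers between patterns. It would also be interesting to know whether $L^{-1}\log\mathcal N_\varrho(L)$ converges, and whether the growth becomes polynomial when the wall tails cease to oscillate.
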